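\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}

\def\mE{\mathbb{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Polynomial bounds on the convergence rate of \\ ratio consensus algorithms with packet loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B.~Gerencs\'er and L.~Gerencs\'er (2019) identified the almost sure convergence rate of the push-sum algorithm as the gap $\lambda_1-\lambda_2$ between the top two Lyapunov exponents of its update matrices. They left open how this gap depends on the number of nodes, the connectivity and the failure probabilities. We determine its worst-case order in the presence of packet loss. If each of the $p$ nodes is equally likely to send and packets are lost with probability at least $r$, then on every strongly connected directed graph $\lambda_1-\lambda_2\ge c\,r/(p\,\mE\psi)$. Here $\psi$ is the number of steps until every node has heard from every other. It will be shown that this bound is attained up to a constant factor. For the classic protocol it is at least $c\,r(1-r)p^{-4}$, while without loss the gap can be exponentially small. Thus packet loss can speed up consensus by an exponential factor. The lower bounds follow from a dimension-free inequality for products of non-negative random matrices with independent entries, which bounds the Birkhoff contraction coefficient of the product in terms of the variance of the logarithm of its norm. The same inequality gives polynomial rates on time-varying graphs, and a polynomial spectral gap for independent entries on any primitive pattern.
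\end{abstract}

\section{Introduction}

\subsection{The setup and the push-sum algorithm with packet loss}

Let $G=(V,E)$ be a strongly connected directed graph without loops on $p\ge2$ nodes. Node $i$ holds a value $x^i$ and a weight $w^i>0$, and its estimate is the ratio $x^i/w^i$. The push-sum algorithm \cite{KDG}, extended in \cite{BBTTV} as weighted gossip, updates these numbers as follows. At each time $n$ an edge $f=(i,j)$ is drawn with probability $q_f>0$, independently of the past. The sender $i$ keeps the fraction $1-\alpha_f$ of its value and weight and sends the rest to $j$. The packet is lost with probability $r_f<1$, and otherwise it is added to the content of $j$. With $\chi_n$ denoting the indicator of delivery,
\begin{equation}\label{eq:model}
A_n=I-\alpha_f e_ie_i^\top+\chi_n\alpha_f e_je_i^\top,\qquad M_n=A_nA_{n-1}\cdots A_1,
\end{equation}
we have $x_n=M_nx_0$ and $w_n=M_nw_0$. In the \emph{classic protocol} the sender is uniform on $V$, the receiver is uniform among its out-neighbors, $\alpha_f=1/2$, and $r_f=r$ for all $f$.

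The ratios $x_n^i/w_n^i$ converge to a common limit almost surely (a.s.). Without loss the limit is $\sum_i x_0^i/\sum_i w_0^i$, and with loss it is random \cite{GH}. Our subject is the speed of this convergence. By \cite[Theorems 12, 21, 22]{GG} the exponential rate is at least the \emph{spectral gap} $\lambda_1-\lambda_2$ of the sequence $(A_n)$, with equality for almost all non-negative initial vectors.

\subsection{The size of the spectral gap}

The discussion closing \cite{GG} asks for explicit estimates of the gap in terms of the number of nodes, the failure probabilities and the strength of connectivity. It also raises the question of monotonicity: for two nodes more loss cannot increase the gap, but the effect of loss on $\lambda_2$ in larger networks is left open.

For column-stochastic matrices, that is, without loss, computable bounds were obtained from second moments in \cite{ICH,G22,GK25,GK26}. The identification of the rate was extended in \cite{GS} to the running-sums protocol of \cite{HVD}, which recovers lost packets. For the lossy algorithm \eqref{eq:model} itself, the available general bounds come from the Birkhoff contraction coefficient, see \cite{Peres} and \cite[Section VIII]{GG}. Evaluated through the smallest entry of a positive product, they are exponentially small in the diameter of $G$. Quantitative gaps for general matrix products under additive noise were studied in \cite{AFGQ}, but such noise destroys the sparsity imposed by a network. To our knowledge no bound polynomial in $p$ was known for the lossy algorithm on general directed graphs.

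Let $\psi=\min\{n: M_n>0\}$ be the index of sequential primitivity of \cite{GG}, the first time at which every node has heard from every other. For uniformly chosen senders and $r_f\ge r$ we prove that
\begin{equation}\label{eq:headline}
\lambda_1-\lambda_2\ \ge\ \frac{c\,r}{p\,\mE\psi}
\end{equation}
with an absolute constant $c>0$. No conductance or mixing time appears in \eqref{eq:headline}. We also prove a non-asymptotic form of this bound and show that its order cannot be improved. The question of monotonicity has a negative answer: there are networks on which loss raises the gap from at most $2^{-p/2}$ to at least $cp^{-3}$.

The reason is a general property of non-negative matrices with independent entries: \emph{fluctuations of the norm of the product force a gap}. The $2\times2$ minors of $M_n$ are bounded by a sum over pairs of disjoint paths. Disjoint paths meet independent losses, so this sum is dominated, in a suitable sense, by the product of two independent copies of the norm of $M_n$. The square of one copy fluctuates more than such a product. Hence the minors cannot always be comparable to the squared norm, and $M_n$ must often be close to rank one.

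Several ingredients have a history. The comparison for disjoint paths uses the one-variable-at-a-time replacement of van den Berg and Kesten \cite{BK}. Difficulties in extending their inequality from maxima to sums over paths are explained in \cite{GHZ}, where a version for integrable models is proved. We need only a comparison for concave test functions, which holds in general. The idea that logarithmic fluctuations force decay was used for random band matrices in \cite{Schenker,CPSS}. Our variance bound is of the kind introduced in \cite{WA}, and our tail bound adapts \cite{HJ}. The sharpness example is modeled on weakly coupled $2\times2$ matrices \cite{DH,GiGr}, and its analysis uses Herman's subharmonicity method \cite{Herman}.

Section \ref{sec:prelim} collects preliminaries. The general results are stated in Section \ref{sec:general} and specified for push-sum in Section \ref{sec:ps}. Sections \ref{sec:proofgeneral}--\ref{sec:sharp} contain the proofs, and a short discussion follows. Two computations needed for sharpness are placed in the Appendices.

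\section{Technical preliminaries}\label{sec:prelim}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. For a vector or a matrix, $|\cdot|$ is the sum of the absolute values of its entries. The matrix of $2\times2$ minors of $M$ is $M\wedge M$. We have $|AB|\le|A||B|$, $|M\wedge M|\le|M|^2$ and, by the Cauchy--Binet formula, $AB\wedge AB=(A\wedge A)(B\wedge B)$. We write $M_{t,u}=A_u\cdots A_{t+1}$, with $M_{t,t}=I$.

\begin{proposition}[Furstenberg and Kesten \cite{FK}]\label{prop:FK}
If $(A_n)$ is i.i.d.\ with bounded entries, then the following limits exist and are a.s.\ constant:
\[
\lambda_1=\lim_n\frac1n\log|M_n|,\qquad \lambda_1+\lambda_2=\lim_n\frac1n\log|M_n\wedge M_n|.
\]
The same limits are obtained if the logarithms are replaced by their expectations.
\end{proposition}

A non-negative matrix is \emph{allowable} if it has no zero row or column. For $M>0$ put
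\[
\varphi(M)=\log\max_{i,j,k,l}\frac{M^{ik}M^{jl}}{M^{il}M^{jk}},\qquad \tau(M)=\tanh\frac{\varphi(M)}4,
\]
and put $\tau(M)=1$ for other allowable matrices. This is the Birkhoff contraction coefficient. Let $\osc(x/w)=\max_i x^i/w^i-\min_i x^i/w^i$.

\begin{proposition}[Birkhoff and Hopf, see \cite{Seneta,Hopf}]\label{prop:Birkhoff}
For allowable $A,B$ we have $\tau(AB)\le\tau(A)\tau(B)$. Moreover $\osc(Ax/Aw)\le\tau(A)\osc(x/w)$ for all real $x$ and all $w>0$.
\end{proposition}

Thus $\tau(M_n)$ bounds the relative disagreement at time $n$ for all initial vectors simultaneously. Since $|M\wedge M|\le(e^{\varphi(M)}-1)|M|^2$ for $M>0$, in the i.i.d.\ case
\begin{equation}\label{eq:tau-gap}
\limsup_n\frac1n\log\tau(M_n)\le-g<0\ \text{ a.s.}\quad\text{implies}\quad \lambda_1-\lambda_2\ge g.
\end{equation}

A \emph{path} is a sequence of nodes $\gamma=(\gamma_0,\dots,\gamma_n)$, and its weight is $W(\gamma)=\prod_{t=1}^nA_t^{\gamma_t\gamma_{t-1}}$. For non-negative matrices $|M_n|=\sum_\gamma W(\gamma)$. Two paths are \emph{disjoint} if $\gamma_t\ne\gamma_t'$ for all $t$.

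\section{Products of matrices with independent entries}\label{sec:general}

The first condition requires independence of the entries only after conditioning on an auxiliary variable, which we call the schedule. The matrices need not be identically distributed.

\begin{condition}\label{cond:indep}
The pairs $(s_n,A_n)$, $n\ge1$, are independent, each $s_n$ takes countably many values, and $A_n$ is a non-negative allowable $p\times p$ matrix, $p\ge2$. Given $s_n$, the entries of $A_n$ are independent.
\end{condition}

The second condition is a quantitative form of sequential primitivity.

\begin{condition}\label{cond:prim}
There are an integer $m\ge1$ and a number $\Delta$ such that all column sums of every $A_n$ lie in $[e^{-\Delta},1]$, and for every $t\ge0$
\[
P\big(\text{all entries of }M_{t,t+m}\text{ are at least }e^{-\Delta}\big)\ge 19/20.
\]
\end{condition}

Note that this forces $\Delta\ge\log p\ge\log2$. With $s=(s_n)_{n\ge1}$ define
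\[
v_{t,u}=\mE\Var\big(\log|M_{t,u}|\ \big|\ s\big).
\]

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,c>0$ with the following property. Assume Conditions \ref{cond:indep} and \ref{cond:prim}. If $m\le t<u$ and $v_{t,u}\ge C_0\Delta^2$, then
\[
P\Big(\tau(M_{t-m,u+m})\le\exp\big(-c\sqrt{v_{t,u}}\big)\Big)\ge c.
\]
\end{theorem}

The constants do not depend on the dimension. Applying the theorem to consecutive blocks gives a rate.

\begin{corollary}\label{cor:rate}
Assume Conditions \ref{cond:indep} and \ref{cond:prim}, and assume that $v_{t,t+n}\ge\sigma^2n$, with $\sigma>0$, for all $t$ and all multiples $n$ of $m$. Let
\[
g=\min\{\sigma^2/\Delta,\ \Delta/m\}.
\]
Then for all $\varepsilon,\delta\in(0,1/2)$
\begin{equation}\label{eq:finite}
P\big(\tau(M_n)\le\varepsilon\big)\ge1-\delta\quad\text{for}\quad n\ge\frac Cg\Big(\Delta\log\frac1\delta+\log\frac1\varepsilon\Big),
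\end{equation}
and $\limsup_n\frac1n\log\tau(M_n)\le-cg$ a.s. If $(A_n)$ is i.i.d., then $\lambda_1-\lambda_2\ge cg$.
\end{corollary}

For comparison, Condition \ref{cond:prim} alone gives $\tau(M_{t,t+m})\le\tanh(\Delta/2)$ with probability $19/20$, and hence a rate of order $e^{-\Delta}/m$. Noise replaces the exponential dependence on $\Delta$ by $1/\Delta$. The simplest case is the following.

\begin{corollary}\label{cor:iid}
Let $(A_n)$ be i.i.d.\ $p\times p$ matrices with independent entries. Assume that $K$ of the entries take values in $[a,1]$, $a>0$, and have variance at least $\nu>0$, and that the others are zero. If $M_m>0$, then
\[
\lambda_1-\lambda_2\ge\frac{c\,\nu}{Km\log(p/a)}.
\]
\end{corollary}

Every primitive pattern admits $m\le p^2$ by Wielandt's bound, and $K\le p^2$. So the gap is always at least $c\nu/(p^4\log(p/a))$.

\section{Specification for push-sum with packet loss}\label{sec:ps}

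Consider the algorithm \eqref{eq:model} with $a\le\alpha_f\le1-a$ for some $a>0$. Let $q_*$ be the largest probability with which a node is the sender, and put
\[
\kappa_i=\sum_{f=(i,j)\in E}q_fr_f\alpha_f^2,\qquad H=\sum_{i=1}^p\frac1{\kappa_i},\qquad \Delta_0=q_*\,\mE\psi\,\log\frac1a.
\]
We assume that every node has an outgoing edge that can fail, so that $H<\infty$.

\begin{theorem}\label{thm:ps}
On every strongly connected directed graph
\[
\lambda_1-\lambda_2\ge\frac c{H\Delta_0}.
\]
Moreover, for $\varepsilon,\delta\in(0,1/2)$ and $n\ge CH\Delta_0\big(\Delta_0\log\frac1\delta+\log\frac1\varepsilon\big)$, with probability at least $1-\delta$ we have $\osc(x_n/w_n)\le\varepsilon\osc(x_0/w_0)$ for all $x_0$ and all $w_0>0$.
\end{theorem}

\begin{corollary}\label{cor:ps}
Assume that each node is the sender with probability $1/p$, and that $1/4\le\alpha_f\le3/4$ and $r_f\ge r>0$ for all $f$. Then \eqref{eq:headline} holds. For the classic protocol on a graph with maximal out-degree $d$,
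\[
\lambda_1-\lambda_2\ge\frac{c\,r(1-r)}{p^2d\,(\diam G+\log p)}\ge\frac{c\,r(1-r)}{2p^4}.
\]
\end{corollary}

The dependence on each of $r$, $p$ and $\mE\psi$ in \eqref{eq:headline} is sharp.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C_1$ with the following property. Let $k,\ell$ be integers with $C_1\log k\le\ell\le k$, and let $1/k\le r\le1/40$. Then there is a network with $p=2k+2\ell$ nodes, satisfying the assumptions of Corollary \ref{cor:ps}, for which
\[
c\,p\ell\le\mE\psi\le Cp\ell\qquad\text{and}\qquad\frac{c\,r}{p\,\mE\psi}\le\lambda_1-\lambda_2\le\frac{C\,r}{p\,\mE\psi}.
\]
\end{theorem}

Next we turn to monotonicity. Let $G$ be the path on the nodes $1,\dots,p$, with edges in both directions, where $p\ge4$ is even. The sender is uniform and $\alpha_f=1/2$. An interior node sends towards the nearer end of the path with probability $2/3$, and in the other direction with probability $1/3$.

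\begin{theorem}\label{thm:speedup}
For this network $\lambda_1-\lambda_2\le2^{-p/2}$ if there is no packet loss, whereas $\lambda_1-\lambda_2\ge c\,r(1-r)p^{-3}$ if every edge has loss probability $r$.
\end{theorem}

Since $\lambda_1$ cannot increase with the loss probabilities, it follows that $\lambda_2$ can strictly decrease with them. This rules out the monotonicity of $\lambda_2$ considered in \cite[Section IX]{GG}.

Finally, the schedule need not be random. Let $G_1,G_2,\dots$ be any fixed sequence of directed graphs on $p$ nodes, with out-degrees less than $d$, such that the union of any $B$ consecutive graphs is strongly connected. At time $n$ every node divides its value and weight equally among itself and its out-neighbors in $G_n$. Each packet is lost independently with probability $r$. For $r=0$ this is the model of \cite{NO}, where the general estimate of the rate is exponentially small in $pB$.

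\begin{theorem}\label{thm:varying}
If $0<r\le1/(4B)$, then \eqref{eq:finite} holds and $\limsup_n\frac1n\log\tau(M_n)\le-cg$ a.s., with
\[
\Delta=pB\log d,\qquad g=\frac r{p^2B^3\,d\log d}.
\]
\end{theorem}

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:rate}, \ref{cor:iid}}\label{sec:proofgeneral}

We begin with the comparison for disjoint paths.

\begin{lemma}\label{lem:BK}
Let all entries of the non-negative matrices $A_1,\dots,A_n$ be mutually independent. Let $M=M_n$ and let $M'$ be an independent copy of $M$. Then for every non-decreasing concave $\Phi:[0,\infty)\to[0,\infty)$
\[
\mE\,\Phi\big(|M\wedge M|\big)\le\mE\,\Phi\big(|M|\,|M'|\big).
\]
\end{lemma}

\begin{proof}
Expanding the minors by the Cauchy--Binet formula and dropping the signs gives
\[
|M\wedge M|\le\sum_{\gamma,\gamma'\text{ disjoint}}W(\gamma)W(\gamma').
\]
In the second factor $W(\gamma')$, replace the entries of the matrices by their independent copies, one entry at a time. Consider the step at which an entry $\xi$ is replaced by its copy $\xi'$. Two disjoint paths never use the same entry. Hence the sum changes from $z_0+(z_1+z_2)\xi$ to $z_0+z_1\xi+z_2\xi'$, where the non-negative triple $(z_0,z_1,z_2)$ is independent of $(\xi,\xi')$.

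Given the triple, the new sum is a convex combination of $z_0+(z_1+z_2)\xi$ and $z_0+(z_1+z_2)\xi'$, which have the same distribution. By concavity the expectation of $\Phi$ does not decrease. After the last step we drop the requirement of disjointness. This can only increase the sum, and it turns the sum into $|M||M'|$.
\end{proof}

Small minors give a small contraction coefficient once a positive factor is attached on both sides.

\begin{lemma}\label{lem:sandwich}
Let $M$ be allowable, and let all entries of $L_1$ and $L_2$ lie in $[e^{-\Delta},1]$. Then
\[
\tau(L_1ML_2)\le e^{4\Delta}\,|M\wedge M|/|M|^2.
\]
\end{lemma}

\begin{proof}
Every entry of $L_1ML_2$ is at least $e^{-2\Delta}|M|$. The minors of $L_1$ and $L_2$ have modulus at most $1$, so every minor of $L_1ML_2$ has modulus at most $|M\wedge M|$. Hence every cross ratio in the definition of $\varphi(L_1ML_2)$ is at most $1+e^{4\Delta}|M\wedge M|/|M|^2$. Now use $\tau\le\varphi$.
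\end{proof}

The next lemma shows that the variance of $\log|M_n|$ cannot be produced by rare events. This is the only place where the order of the factors in time is exploited.

\begin{lemma}\label{lem:fourth}
Assume Conditions \ref{cond:indep} and \ref{cond:prim}, and let $v=v_{0,n}\ge\Delta^2$. Then $X=\log|M_n|-\mE(\log|M_n|\mid s)$ satisfies $\mE X^4\le Cv^2$.
\end{lemma}

\begin{proof}
Let $(A_t')$ be a conditionally independent copy of $(A_t)$ given $s$, so that the triples $(s_t,A_t,A_t')$ are independent. Put
\[
D_{t,u}=\log|M_{t,u}|-\log|M'_{t,u}|,\qquad D^*=\max_{u\le n}|D_{0,u}|.
\]
Each $D_{t,u}$ is symmetrically distributed, and $\mE D_{0,n}^2=2v$. The bounds on the column sums give $|D_{0,u+1}-D_{0,u}|\le\Delta$.

Let $E_t$ be the event that all entries of $M_{t,t+m}$ and $M'_{t,t+m}$ are at least $e^{-\Delta}$. Then $P(E_t)\ge9/10$. On $E_t$, for every $u\ge t$, the column sums of $M_{t,u}$ are within a factor $e^\Delta$ of each other. Indeed, for $u\le t+m$ they lie in $[e^{-\Delta},1]$, because column sums do not increase with $u$. For $u>t+m$ they form a positive row vector multiplied by $M_{t,t+m}$. Both $|M_{0,u}|/|M_{0,t}|$ and $|M_{t,u}|/p$ are convex combinations of these column sums. The same holds for the copy, so
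\begin{equation}\label{eq:additive}
|D_{0,u}-D_{0,t}-D_{t,u}|\le2\Delta\quad\text{for all }u\ge t,\text{ on }E_t.
\end{equation}
Note that $E_t$ and $(D_{t,u})_{u\ge t}$ are independent of the first $t$ triples.

Let $x=10\sqrt v+2\Delta$, and stop at the first $t\le n$ with $|D_{0,t}|\ge x$. With conditional probability at least $1/2-1/10$, the event $E_t$ occurs and $D_{t,n}D_{0,t}\ge0$. In this case $|D_{0,n}|\ge x-2\Delta$. By Chebyshev's inequality
\[
P(D^*\ge x)\le\tfrac52\,P\big(|D_{0,n}|\ge10\sqrt v\big)\le\tfrac1{20}.
\]
Together with \eqref{eq:additive} this shows that, for each fixed $t\le n$, the event
\[
E_t'=E_t\cap\Big\{\max_{t\le u\le n}|D_{t,u}|\le2x+2\Delta\Big\}
\]
has probability at least $1/2$. It is independent of the first $t$ triples, and on it $|D_{0,u}-D_{0,t}|\le2x+4\Delta$ for $t\le u\le n$.

Now let $y\ge0$ and stop at the first $t\le n$ with $|D_{0,t}|>y$. At this time $|D_{0,t}|\le y+\Delta$, and therefore
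\[
P(D^*>y+2x+5\Delta)\le\tfrac12P(D^*>y).
\]
Iteration gives $\mE D_{0,n}^4\le C(x+\Delta)^4\le Cv^2$. Finally, $X$ is the conditional expectation of $D_{0,n}$ given $s$ and $(A_t)$, so $\mE X^4\le\mE D_{0,n}^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M=M_{t,u}$ and $v=v_{t,u}$. Let $M'$ be a conditionally independent copy of $M$ given $s$, and put
\[
b=\mE(\log|M|\mid s),\quad X=\log|M|-b,\quad X'=\log|M'|-b,\quad \Gamma=\log\frac{|M|^2}{|M\wedge M|}\in[0,\infty].
\]
Apply Lemma \ref{lem:BK} conditionally on $s$, with $\Phi(z)=\log(1+e^{-2b}z)$. Since $y^+\le\log(1+e^y)\le y^++\log2$, we get
\[
\mE(2X-\Gamma)^+\le\mE(X+X')^++\log2.
\]
Let $Y=\min\{\Gamma,2X^+\}=2X^+-(2X-\Gamma)^+$. Then
\begin{equation}\label{eq:EY}
\mE Y\ge\mE R-\log2,
\end{equation}
where
\[
R=X^++(X')^+-(X+X')^+=\min\{|X|,|X'|\}\,\one_{\{XX'<0\}}.
\]

We claim that $\mE R\ge c\sqrt v$. Lemma \ref{lem:fourth}, applied to the shifted sequence, gives $\mE X^4\le Cv^2$. By H\"older's inequality $\mE|X|\ge(\mE X^2)^{3/2}(\mE X^4)^{-1/2}\ge c\sqrt v$. Given $s$, the variables $X$ and $X'$ are independent and centered, so
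\[
\mE\big(X^+(X')^-\big)=\tfrac14\,\mE\Big(\big[\mE(|X|\mid s)\big]^2\Big)\ge cv.
\]
With $S=|X|+|X'|$ we have $X^+(X')^-\le RS$ and $R\le S$. The Cauchy--Schwarz inequality yields
\[
(cv)^2\le(\mE RS)^2\le\mE R\cdot\mE S^3\le Cv^{3/2}\,\mE R,
\]
which proves the claim.

If $C_0$ is large enough, then \eqref{eq:EY} gives $\mE Y\ge c\sqrt v$. Since $\mE Y^2\le4v$, the Paley--Zygmund inequality shows that $P(\Gamma\ge c\sqrt v)\ge c$. The products $M_{t-m,t}$, $M$ and $M_{u,u+m}$ are independent. With probability at least $(19/20)^2$ the two outer ones have all entries in $[e^{-\Delta},1]$. By Lemma \ref{lem:sandwich}, with probability at least $c$,
\[
\tau(M_{t-m,u+m})\le\exp(4\Delta-c\sqrt v).
\]
The right side is at most $\exp(-c\sqrt v/2)$ if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Let $n_1$ be the smallest multiple of $m$ that is at least $C_0\Delta^2/\sigma^2$. Then $N=n_1+2m\le C\Delta/g$. The first $n$ matrices contain $k=\lfloor n/N\rfloor$ disjoint blocks of length $N$. By Theorem \ref{thm:main} each block has contraction coefficient at most $e^{-c\Delta}$ with probability at least $c$, independently of the others. Proposition \ref{prop:Birkhoff} and Chernoff's bound give
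\[
P\big(\tau(M_n)>e^{-c\Delta k}\big)\le e^{-ck}.
\]
This implies \eqref{eq:finite}. The remaining claims follow from the Borel--Cantelli lemma and \eqref{eq:tau-gap}.
\end{proof}

It remains to bound the variance from below. Index the entries $\xi_e$ of $A_1,\dots,A_n$ by $e$, and suppose that $0\le\xi_e\le\bar\xi_e$ with constants $\bar\xi_e>0$. Write $|M_n|=Z_e+\xi_eZ_e'$, where $Z_e$ and $Z_e'$ do not involve $\xi_e$, and put
\begin{equation}\label{eq:mu}
\mu_e=\frac{\bar\xi_eZ_e'}{Z_e+\bar\xi_eZ_e'}\ \ge\ \frac{\xi_eZ_e'}{|M_n|}.
\end{equation}
The right side is the share of the total path weight that passes through $e$. These shares add up to $1$ over the entries of any one matrix.

\begin{lemma}\label{lem:var}
If the entries are mutually independent and $\log|M_n|$ is bounded, then
\[
\Var\log|M_n|\ge\sum_e\Var(\xi_e/\bar\xi_e)\,(\mE\mu_e)^2.
\]
\end{lemma}

\begin{proof}
Let $h_e(y)=\mE\log(Z_e+yZ_e')$. The variables $h_e(\xi_e)$ are the conditional expectations of $\log|M_n|$ given single entries. After centering they are orthogonal, so $\Var\log|M_n|\ge\sum_e\Var h_e(\xi_e)$. For possible values $y<y'$ of $\xi_e$, concavity of the logarithm gives $h_e(y')-h_e(y)\ge(y'-y)\,\mE\mu_e/\bar\xi_e$. Now express each variance as half the mean square difference of two independent copies.
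\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Dividing the matrices by $p$ does not change the gap. After this, Conditions \ref{cond:indep} and \ref{cond:prim} hold with a constant schedule and $\Delta=m\log(p/a)$. Take $\bar\xi_e=1/p$. By \eqref{eq:mu}, the numbers $\mE\mu_e$ belonging to the $K$ non-zero entries of one matrix add up to at least $1$. Lemma \ref{lem:var} and the Cauchy--Schwarz inequality give $v_{t,t+n}\ge n\nu/K$. Apply Corollary \ref{cor:rate}, noting that $\nu/(K\Delta)\le\log2\le\Delta/m$.
\end{proof}

\section{Proofs of Theorems \ref{thm:ps}, \ref{thm:speedup} and \ref{thm:varying}}\label{sec:proofps}

\begin{proof}[Proof of Theorem \ref{thm:ps}]
A failure must change a diagonal entry, and no other entry, once the schedule is given. We achieve this by inserting idle steps. Let $s_n$ consist of an edge $f$, drawn with probability $q_f$, and of one of three labels:
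\begin{itemize}
\item \emph{deliver}, with probability $(1-r_f)/2$: then $\hat A_n$ is the matrix \eqref{eq:model} with $\chi_n=1$;
\item \emph{idle}, with probability $(1-r_f)/2$: then $\hat A_n=I$;
\item \emph{toss}, with probability $r_f$: then a fair coin, which is not part of $s_n$, decides whether $\hat A_n$ is $I$ or the matrix \eqref{eq:model} with $\chi_n=0$.
\end{itemize}
Given $s_n$, at most one entry of $\hat A_n$ is random, so Condition \ref{cond:indep} holds. With probability $1/2$ we have $\hat A_n=I$, and otherwise $\hat A_n$ is distributed as $A_1$. Deleting the identity matrices from $(\hat A_n)$ therefore produces a copy of $(A_n)$. In this coupling $\hat M_n=M_{n'}$ for some $n'\le n$, so $\tau(M_n)\le\tau(\hat M_n)$. It suffices to apply Corollary \ref{cor:rate} to $(\hat A_n)$.

\emph{Primitivity.} Every node must have sent by time $\psi$. While $j$ nodes have not yet sent, a new one sends with probability at most $jq_*$ in each step. Thus
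\begin{equation}\label{eq:coupon}
q_*\mE\psi\ge\sum_{j=1}^p\frac1j\ge\max\{1,\log p\}.
\end{equation}
The index of primitivity of $(\hat A_n)$ has mean $2\mE\psi$. For $m=\lceil80\,\mE\psi\rceil$ we therefore have $P(\hat M_m>0)\ge39/40$.

Call a path admissible if at each step it stays in place or follows the edge drawn. Let $N(\gamma)$ be the number of steps at which that edge starts at the current position of $\gamma$. A path of positive weight is admissible, and its weight is at least $a^{N(\gamma)}$. At each step counted by $N$, an admissible path has two admissible continuations. Hence
\begin{equation}\label{eq:count}
\mE\sum_{\gamma\text{ admissible}}2^{N(\gamma)}\le p(1+3q_*)^m\le pe^{3q_*m}.
\end{equation}
By Markov's inequality and \eqref{eq:coupon}, with probability at least $39/40$ all admissible paths of length $m$ have $N(\gamma)\le Cq_*\mE\psi$. The column sums of $\hat A_n$ lie in $[a,1]$. So Condition \ref{cond:prim} holds with $\Delta=C\Delta_0$.

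\emph{Variance.} For $1\le t\le n$ let $y=\hat M_{0,t-1}\one$, $h=\one^\top\hat M_{t,n}$ and $\mu_t^i=h^iy^i/(hy)$. Then $\sum_i\mu_t^i=1$, and $\mE(\mu_t^i\mid s)$ is independent of $s_t$. Suppose that step $t$ is a toss on $f=(i,j)$. Its random entry equals $1$ or $1-\alpha_f$, and has conditional variance $\alpha_f^2/4$. With $\bar\xi_e=1$, the corresponding $\mu_e$ in \eqref{eq:mu} is $\mu_t^i$. Apply Lemma \ref{lem:var} conditionally on $s$, and then the inequalities of Jensen and Cauchy--Schwarz:
\[
v_{0,n}\ge\frac14\sum_{t=1}^n\sum_{i=1}^p\kappa_i\,\mE\Big(\big[\mE(\mu_t^i\mid s)\big]^2\Big)\ge\frac14\sum_{t=1}^n\sum_{i=1}^p\kappa_i(\mE\mu_t^i)^2\ge\frac n{4H}.
\]
Thus we may take $\sigma^2=1/(4H)$. Since $\Delta/m\ge cq_*\ge c/H$ and $\Delta\ge\log2$, we have $g\ge c/(H\Delta_0)$. Corollary \ref{cor:rate}, Proposition \ref{prop:Birkhoff} and \eqref{eq:tau-gap} complete the proof.
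\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ps}]
Here $a=1/4$, $q_*=1/p$ and $H\le16p^2/r$, which gives \eqref{eq:headline}.

Suppose that $q_f(1-r_f)\ge\theta$ for all $f$. The waiting time $\xi$ for a delivery on a given edge satisfies $\mE e^{\theta\xi/2}\le2$. Following a shortest path between each ordered pair of nodes, we get $\mE e^{\theta\psi/2}\le p^22^{\diam G}$. Hence
\begin{equation}\label{eq:flood}
\mE\psi\le C\theta^{-1}(\diam G+\log p).
\end{equation}
For the classic protocol take $\theta=(1-r)/(pd)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speedup}]
The bound with loss follows from \eqref{eq:headline} and \eqref{eq:flood}, with $\theta=(1-r)/(3p)$.

Assume now that there is no loss, so that $\lambda_1=0$. Start from $x_0=e_1-e_p$ and put $S^k=x^1+\dots+x^k$. Then $S^0=S^p=0$ at all times, and initially $S^k=1$ for $0<k<p$. A transmission from $k$ to $k+1$ replaces $S^k$ by $(S^k+S^{k-1})/2$. A transmission from $k+1$ to $k$ replaces $S^k$ by $(S^k+S^{k+1})/2$. No other partial sum changes, and $S^1,\dots,S^{p-1}$ stay positive.

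Let $\pi$ be the probability vector on $\{1,\dots,p-1\}$ with $\pi_k$ proportional to $2^{-|k-p/2|}$. It satisfies
\begin{equation}\label{eq:balance}
\pi_k\,q_{(k+1,k)}=\pi_{k+1}\,q_{(k+1,k+2)},\qquad 1\le k\le p-2.
\end{equation}
Consider $L=\sum_k\pi_k\log S^k$. If $S^k$ is averaged with a positive neighbor $S^{k\pm1}$, then by concavity $L$ changes by at least $\frac12\pi_k(\log S^{k\pm1}-\log S^k)$. By \eqref{eq:balance} these lower bounds cancel in conditional expectation. The two remaining moves halve $S^1$ or $S^{p-1}$, each with probability $1/p$. Since $\pi_1=\pi_{p-1}\le2^{1-p/2}$, we obtain
\[
\mE\log|x_n|\ge\mE L_n\ge-n\,\frac{4\log2}p\,2^{-p/2}\ge-n2^{-p/2}.
\]
The vector $y=M_ne_1$ has sum $1$ and $x_n$ has sum $0$, so $x_n^i=\sum_j(x_n^iy^j-x_n^jy^i)$. The terms are, up to sign, the minors of $M_n$ in columns $1$ and $p$. Hence $|x_n|\le2|M_n\wedge M_n|$, and Proposition \ref{prop:FK} gives $\lambda_2\ge-2^{-p/2}$.
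\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varying}]
The entries are independent, the column sums lie in $[1/d,1]$, and the diagonal entries are positive. Consider the set of nodes reached from a given node. As long as it is not the whole network, some edge leaves it in each window of $B$ steps, and that edge delivers with probability at least $3/4$. By Chernoff's bound and a union bound, $P(M_{t,t+m}>0)\ge19/20$ for $m=CpB$ with a large integer $C$. So Condition \ref{cond:prim} holds with $m\log d$ as its parameter $\Delta$.

Let $n$ be a multiple of $B$. We estimate $v_{0,n}$; the same estimate holds after any shift of time. Let $J(\gamma)$ be the number of steps at which $\gamma$ moves, and let $\bar J=\sum_\gamma W(\gamma)J(\gamma)/|M_n|$. By Jensen's inequality
\[
\bar J\ge\log|M_n|-\log\sum_\gamma W(\gamma)e^{-J(\gamma)}.
\]
The last sum can only increase if all packets are delivered. The weights are then the path probabilities of a Markov chain, which moves with probability at least $1/2$ in each window. So the sum is at most $p\,((1+e^{-1})/2)^{n/B}$.

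A column sum of $A_t$ has the form $(1+\xi)/(j+1)$, where $\xi$ is binomial with parameters $j$ and $1-r$. Its reciprocal has mean at most $1/(1-r)$, so its logarithm has mean at least $\log(1-r)$. The ratio $|M_t|/|M_{t-1}|$ is a convex combination of these column sums, with coefficients independent of $A_t$. Thus
\[
\mE\log|M_n|\ge\log p+n\log(1-r)\ge\log p+\frac nB\log\frac34.
\]
Since $(1+e^{-1})/2<3/4$, it follows that $\mE\bar J\ge cn/B$.

There are at most $pdn$ entries corresponding to packets. Taking for $\bar\xi_e$ the value on delivery, each has $\Var(\xi_e/\bar\xi_e)=r(1-r)$. By \eqref{eq:mu} their $\mu_e$ add up to at least $\bar J$. Lemma \ref{lem:var} gives
\[
v_{0,n}\ge\frac{r(1-r)(\mE\bar J)^2}{pdn}\ge\frac{c\,rn}{pdB^2},
\]
and Corollary \ref{cor:rate} yields the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The network consists of two cliques $V_1,V_2$ of size $k$ and two bridges, one leading from each clique to the other. A bridge is a directed path $b_1\to\dots\to b_\ell$. Every node of its home clique has an edge to $b_1$. The node $b_\ell$ has an edge back to $b_1$, and an \emph{exit edge} to a fixed node of the other clique.

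The sender is uniform, and the receiver is uniform among its out-neighbors. Edges starting in a clique have loss probability $r$, and edges starting on a bridge have loss probability $1/2$. All fractions are $1/2$, except that the two exit edges have a common fraction $\alpha\in[1/4,1/2]$, to be chosen at the end.

We use continuous time: each node sends at the rings of its own Poisson clock of rate $1$. This multiplies the Lyapunov exponents by $p$ and divides $\mE\psi$ by $p$. Let $M(t;\alpha)$ be the product up to time $t$.

If all inflow from the bridges is ignored, each clique runs the classic protocol on the complete graph, with loss probability
\[
\rho=r+(1-r)/k\le2r\le1/20.
\]
We call this the \emph{isolated clique}, and denote by $w(t)$ its weight vector started from $w(0)=\one$. The following lemma is proved in Appendix I. Here and below $C_1$ is taken large enough.

\begin{lemma}\label{lem:clique}
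There are an absolute constant $\eta\in(0,1)$ and a number $\lambda_*=\lambda_*(k,\rho)\in[-\rho,0]$ such that the following hold for the isolated clique.

(i) $\liminf_{t\to\infty}\frac1t\,\mE\log|w(t)|\ge\lambda_*-C\rho/k^2$.

(ii) Let $T=\eta k\ell^2/\rho$, so that $T\le k^4$. With probability at least $7/8$ we have $|\log w^i(t)-\lambda_*t|\le\ell/10$ for all $i$ and all $t\le T$.

(iii) The time $\xi$ needed to reach all nodes from a given node satisfies $\mE e^{\xi/5}\le k^2$.
\end{lemma}

Let $\bar M(t)$ be obtained from $M(t;\alpha)$ by replacing, in every transmission along an exit edge, both coefficients $1-\alpha$ and $\alpha$ by $11/10$. Let $\bar\lambda=\lim_t\frac1t\log|\bar M(t)|$. The next lemma, proved in Appendix II, shows that the coupling of the cliques raises the top exponent only slightly.

\begin{lemma}\label{lem:coupled}
We have $\bar\lambda\le\lambda_*+C\rho/(k\ell)$.
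\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Starting from any node, information reaches all nodes after at most three passages along a bridge and two floodings of a clique. Each hop onto, along or off a bridge has rate at least $1/4$; for the hop onto a bridge we use that its home clique has been flooded. By Lemma \ref{lem:clique}(iii), the total time $\xi$ satisfies $\mE e^{\xi/8}\le e^{C\ell}$. Summing over the $p\le e^\ell$ starting nodes and using Jensen's inequality gives $\mE\psi\le Cp\ell$.

To bound the gap from above, let $\alpha$ range over the complex disc $\Omega=\{|\alpha-1/2|<3/5\}$, which contains $0$ and the segment $I_0=[1/4,1/2]$. On $\Omega$ we have $|\alpha|,|1-\alpha|\le11/10$, and hence $|M(t;\alpha)|\le|\bar M(t)|$. For a fixed realization of the transmissions, the minors of $M(t;\alpha)$ are polynomials in $\alpha$. Therefore
\[
\Gamma_t(\alpha)=2\log|\bar M(t)|-\log|M(t;\alpha)\wedge M(t;\alpha)|
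\]
is non-negative and superharmonic on $\Omega$. Let $\omega$ be the harmonic measure of the domain $\Omega\setminus I_0$ at the point $0$. Its mass $\omega(I_0)$ is a positive absolute constant, and
\begin{equation}\label{eq:harmonic}
\int_{I_0}\Gamma_t\,d\omega\le\Gamma_t(0).
\end{equation}

For $\alpha=0$ nothing passes between the cliques. Let $w_1(t),w_2(t)$ be the weight vectors of the two isolated cliques. The minors with one row and one column in each clique then have moduli adding up to $|w_1(t)|\,|w_2(t)|$. By Lemmas \ref{lem:clique}(i) and \ref{lem:coupled}, and since $\ell\le k$,
\[
\limsup_{t\to\infty}\frac1t\,\mE\Gamma_t(0)\le2(\bar\lambda-\lambda_*)+\frac{C\rho}{k^2}\le\frac{Cr}{k\ell}.
\]
For $\alpha\in I_0$, Proposition \ref{prop:FK} and the inequality $p\lambda_1\le\bar\lambda$ give
\[
\lim_{t\to\infty}\frac1t\,\mE\Gamma_t(\alpha)=2\bar\lambda-p(\lambda_1+\lambda_2)\ge p(\lambda_1-\lambda_2).
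\]
Take expectations in \eqref{eq:harmonic}, divide by $t$ and apply Fatou's lemma. We find an $\alpha\in I_0$ for which
\[
\lambda_1-\lambda_2\le\frac{Cr}{pk\ell}\le\frac{Cr}{p^2\ell}\le\frac{Cr}{p\,\mE\psi}.
\]
The lower bound on the gap is Corollary \ref{cor:ps}. Comparing it with the bound $Cr/(p^2\ell)$ also gives $\mE\psi\ge cp\ell$.
\end{proof}

\section{Discussion and conclusion}

The example of Section \ref{sec:sharp} suggests how to read \eqref{eq:headline}. Without loss, two parts of a network separated by a bottleneck keep comparable weights, and they exchange only a tiny share of them. With loss, the logarithm of the ratio of their weights fluctuates like a random walk, with variance of order $r/p^2$ per step. After about $p^2\Delta^2/r$ steps one part outweighs the other by a factor $e^{\Delta}$. Then even a tiny share of the heavier part overwrites the estimates of the lighter one.

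This also shows the cost of the acceleration. Our results concern the speed of agreement, not its accuracy. The common limit under loss is random, and in the situation just described it may essentially ignore one part of the network. Fast agreement in a lossy network is therefore no evidence that the average has been found.

The sharpness in Theorem \ref{thm:sharp} is a worst-case statement, for $\mE\psi$ between the orders $p\log p$ and $p^2$. Its example has higher loss probabilities on the bridges and a tuned fraction on two edges. We do not claim that \eqref{eq:headline} gives the right order on each individual network. For rings, grids and expanders with a fixed loss probability, that order remains to be determined.

\emph{Conclusion.} We have shown that the variance of the logarithm of the norm controls the Birkhoff contraction coefficient of a product of non-negative matrices with independent entries, with constants that do not depend on the dimension. For push-sum with packet loss this gives a polynomial convergence rate and a polynomial consensus time on every strongly connected graph. It also identifies $r/(p\,\mE\psi)$ as the worst-case order of the spectral gap, and answers the monotonicity question of \cite{GG} in the negative.

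\section{Appendix I. The isolated clique}

\begin{proof}[Proof of Lemma \ref{lem:clique}]
Put $u_i=w^i/|w|$, $Q_2=\sum_iu_i^2$ and $Q_3=\sum_iu_i^3$. By the Cauchy--Schwarz inequality $Q_2^2\le Q_3$.

A delivery from $i$ to $j$ occurs at rate $(1-\rho)/(k-1)$ and does not change $|w|$. It changes $Q_2$ by $u_iu_j-\frac12u_i^2$, and $Q_3$ by $\frac32u_iu_j^2+\frac34u_i^2u_j-\frac34u_i^3$. A loss at $i$ occurs at rate $\rho$ and multiplies $|w|$ by $1-u_i/2$. It changes $Q_2$ by $Q_2u_i-\frac34u_i^2+O(Q_2u_i^2+u_i^3)$, and increases $Q_3$ by at most $7Q_3u_i$.

Let $\mathcal L$ be the generator of $w(t)$, and let $\beta=(1-\rho)\big(\frac12+\frac1{k-1}\big)-\frac\rho4\ge\frac25$. Summing over the transitions we get
\begin{align*}
\mathcal L\log|w|&=-\frac\rho2-\frac\rho8Q_2+O(\rho Q_3),\\
\mathcal LQ_2&=-\beta Q_2+\frac{1-\rho}{k-1}+O(\rho Q_3),\\
\mathcal LQ_3&\le-\Big(\frac34(1-\rho)-7\rho\Big)Q_3+\frac{9\sqrt{Q_3}}{4(k-1)}\le-\frac14Q_3+\frac C{k^2}.
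\end{align*}
Since $Q_3(0)=k^{-2}$, the last line gives $\mE Q_3(t)\le C/k^2$, and hence $\mE Q_2(t)\le C/k$, for all $t$. Define
\[
\Psi=\log|w|-\frac\rho{8\beta}Q_2,\qquad\lambda_*=-\frac\rho2-\frac{\rho(1-\rho)}{8\beta(k-1)}.
\]
Then $\lambda_*\in[-\rho,0]$ and $\mathcal L\Psi=\lambda_*+O(\rho Q_3)$. Taking expectations proves (i).

The jump of $\Psi$ is $O(u_i)$ at a loss at $i$, and $O(\rho u_i)$ at a delivery from $i$. So the martingale part of $\Psi$ has predictable quadratic variation at most $C\rho\int Q_2\,dt$. By Doob's inequality and $\ell\le k$,
\[
\mE\sup_{t\le T}\big|\Psi(t)-\Psi(0)-\lambda_*t\big|\le C\sqrt{\rho T/k}+C\rho T/k^2\le C\sqrt\eta\,\ell.
\]
If $\eta$ is small enough, then with probability at least $15/16$
\begin{equation}\label{eq:mass}
\sup_{t\le T}\big|\log|w(t)|-\lambda_*t\big|\le\log k+1+\ell/40.
\end{equation}

To prove (iii), note that the number of nodes reached grows from $j$ to $j+1$ at rate $(1-\rho)j(k-j)/(k-1)\ge\frac25\min\{j,k-j\}$. Hence
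\[
\mE e^{\xi/5}\le\prod_{j=1}^{k-1}\Big(1+\frac1{\min\{j,k-j\}}\Big)\le k^2.
\]

It remains to compare $w^i$ with $|w|$. Let $h=45\log k$. By (iii), the product over a given time interval of length $h$ is strictly positive except with probability $k^{-6}$. The argument leading to \eqref{eq:count} gives $\mE\sum_\gamma2^{N(\gamma)}\le ke^{6h}$ for an interval of length $2h$. So, except with probability $k^{-6}$, every path of positive weight within that interval has weight at least $k^{-C}$.

Since $T\le k^4$ and $k\ge40$, with probability at least $15/16$ these properties hold for all the intervals $[jh,(j+1)h]$ and $[jh,(j+2)h]$, respectively, with $0\le j\le T/h$. If $t\le T$ lies in $[jh,(j+1)h]$ with $j\ge1$, then all entries of the product over $[(j-1)h,t]$ are at least $k^{-C}$. Therefore
\[
w^i(t)\ge k^{-C}|w((j-1)h)|\ge k^{-C}|w(t)|.
\]
For $t\le h$ the constant path gives $w^i(t)\ge k^{-C}\ge k^{-C-1}|w(t)|$. Combining this with \eqref{eq:mass} and $\ell\ge C_1\log k$ proves (ii).
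\end{proof}

\section{Appendix II. The coupled cliques}

\begin{proof}[Proof of Lemma \ref{lem:coupled}]
For $i\in V_1\cup V_2$ let $w^i(t)$ be the weight of $i$ in its isolated clique. Let $\zeta$ be the smallest of the following three times: $T$; the first time at which $|\log w^i(t)-\lambda_*t|>\ell/10$ for some $i$; and the first time at which the clique nodes have sent more than $8kT$ packets. The expected number of such packets up to time $T$ is $2kT$. By Lemma \ref{lem:clique}(ii) and Markov's inequality, $P(\zeta=T)\ge1/2$, so $\mE\zeta\ge T/2$.

Condition on all transmissions of the clique nodes, including their receivers and losses. They determine $\zeta$ and are independent of the transmissions of the bridge nodes. Let $x(t)$ be the conditional expectation of $\bar M(t)\one$. Between transmissions of clique nodes, on each bridge,
\begin{align*}
\dot x(b_1)&=-\tfrac12x(b_1)+\tfrac18x(b_\ell),\\
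\dot x(b_j)&=-\tfrac12x(b_j)+\tfrac14x(b_{j-1}),\qquad1<j<\ell,\\
\dot x(b_\ell)&=-\tfrac15x(b_\ell)+\tfrac14x(b_{\ell-1}),
\end{align*}
and the head of the exit edge gains at rate $\frac{11}{40}x(b_\ell)$.

Let $y$ be the sum of $(3/2)^{j-\ell}x(b_j)$ over all nodes of both bridges. Then $y(0)\le6$, and the equations above give $\dot y\le-y/20\le\lambda_*y$. A transmission of a clique node $i$ increases $y$ by at most $(3/2)^{1-\ell}x^i$.

Let $U=\max_{i\in V_1\cup V_2}x^i/w^i$, so that $U(0)=1$. A transmission of a clique node acts on the clique coordinates of $x$ and on $w$ by the same non-negative matrix, and so it does not increase $U$. Between such transmissions $U$ grows at rate at most $y/\min_iw^i$. Put
\[
\bar U=\sup_{t<\zeta}U(t),\qquad\bar y=\sup_{t<\zeta}e^{-\lambda_*t}y(t).
\]
Both are finite, and the definition of $\zeta$ gives
\[
\bar U\le1+Te^{\ell/10}\,\bar y,\qquad\bar y\le6+8kT(3/2)^{1-\ell}e^{\ell/10}\,\bar U.
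\]
Since $T\le k^4$ and $\log(3/2)>2/5$, the product of the coefficients of $\bar y$ and $\bar U$ on the right sides is at most $12k^9e^{-\ell/5}$. This is at most $1/2$ if $C_1$ is large enough. It follows that $\bar U,\bar y\le e^{C\ell}$. A transmission of a clique node does not increase $|x|$, so
\[
|x(\zeta)|\le|x(\zeta-)|\le e^{\lambda_*\zeta}\big(2ke^{\ell/10}\bar U+(3/2)^\ell\bar y\big)\le e^{\lambda_*\zeta+C\ell}.
\]
By Jensen's inequality $\mE\log|\bar M(\zeta)|\le\lambda_*\mE\zeta+C\ell$.

Restart the construction at the stopping time $\zeta$, with $w$ reset to $\one$, and repeat. This divides time into i.i.d.\ blocks. Sub-multiplicativity of $|\cdot|$ and the law of large numbers give
\[
\bar\lambda\le\frac{\mE\log|\bar M(\zeta)|}{\mE\zeta}\le\lambda_*+\frac{C\ell}T\le\lambda_*+\frac{C\rho}{k\ell}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{KDG} D.~Kempe, A.~Dobra, and J.~Gehrke, ``Gossip-based computation of aggregate information,'' in \emph{Proc. 44th IEEE Symp. Foundations of Computer Science}, pp.~482--491, 2003.

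\bibitem{BBTTV} F.~B\'en\'ezit, V.~Blondel, P.~Thiran, J.~Tsitsiklis, and M.~Vetterli, ``Weighted gossip: Distributed averaging using non-doubly stochastic matrices,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, pp.~1753--1757, 2010.

\bibitem{GH} B.~Gerencs\'er and J.~M. Hendrickx, ``Push sum with transmission failures,'' \emph{IEEE Trans. Automat. Control}, vol.~64, pp.~1019--1033, 2019.

\bibitem{GG} B.~Gerencs\'er and L.~Gerencs\'er, ``Tight bounds on the convergence rate of generalized ratio consensus algorithms,'' \emph{IEEE Trans. Automat. Control}, vol.~67, pp.~1669--1684, 2022; arXiv:1901.11374.

\bibitem{ICH} F.~Iutzeler, P.~Ciblat, and W.~Hachem, ``Analysis of sum-weight-like algorithms for averaging in wireless sensor networks,'' \emph{IEEE Trans. Signal Process.}, vol.~61, pp.~2802--2814, 2013.

\bibitem{G22} B.~Gerencs\'er, ``Computable convergence rate bound for ratio consensus algorithms,'' \emph{IEEE Control Syst. Lett.}, vol.~6, pp.~3307--3312, 2022.

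\bibitem{GK25} B.~Gerencs\'er and M.~Kornyik, ``Low complexity convergence rate bounds for push-sum algorithms with homogeneous correlation structure,'' arXiv:2507.16601, 2025.

\bibitem{GK26} B.~Gerencs\'er and M.~Kornyik, ``On convergence rate bounds for Markovian push-sum algorithms,'' arXiv:2611.30824, 2026.

\bibitem{GS} B.~Gerencs\'er and L.~Szemer\'edi, ``Convergence rate analysis of ratio consensus algorithms with column-allowable matrices,'' arXiv:2605.28455, 2026.

\bibitem{HVD} C.~N. Hadjicostis, N.~H. Vaidya, and A.~D. Dom\'inguez-Garc\'ia, ``Robust distributed average consensus via exchange of running sums,'' \emph{IEEE Trans. Automat. Control}, vol.~61, pp.~1492--1507, 2016.

\bibitem{Peres} Y.~Peres, ``Domains of analytic continuation for the top Lyapunov exponent,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~28, pp.~131--148, 1992.

\bibitem{AFGQ} J.~Atnip, G.~Froyland, C.~Gonz\'alez-Tokman, and A.~Quas, ``Universal gap growth for Lyapunov exponents of perturbed matrix products,'' arXiv:2312.03181, 2023.

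\bibitem{BK} J.~van den Berg and H.~Kesten, ``Inequalities with applications to percolation and reliability,'' \emph{J. Appl. Probab.}, vol.~22, pp.~556--569, 1985.

\bibitem{GHZ} S.~Ganguly, M.~Hegde, and L.~Zhang, ``van den Berg-Kesten--type correlation inequalities for disjoint polymers in the KPZ universality class,'' arXiv:2512.17823, 2025.

\bibitem{Schenker} J.~Schenker, ``Eigenvector localization for random band matrices with power law band width,'' \emph{Comm. Math. Phys.}, vol.~290, pp.~1065--1097, 2009.

\bibitem{CPSS} G.~Cipolloni, R.~Peled, J.~Schenker, and J.~Shapiro, ``Dynamical localization for random band matrices up to $W\ll N^{1/4}$,'' \emph{Comm. Math. Phys.}, vol.~405, 2024.

\bibitem{WA} J.~Wehr and M.~Aizenman, ``Fluctuations of extensive functions of quenched random couplings,'' \emph{J. Stat. Phys.}, vol.~60, pp.~287--306, 1990.

\bibitem{HJ} J.~Hoffmann-J{\o}rgensen, ``Sums of independent Banach space valued random variables,'' \emph{Studia Math.}, vol.~52, pp.~159--186, 1974.

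\bibitem{DH} B.~Derrida and H.~J. Hilhorst, ``Singular behaviour of certain infinite products of random $2\times2$ matrices,'' \emph{J. Phys. A}, vol.~16, pp.~2641--2654, 1983.

\bibitem{GiGr} G.~Giacomin and R.~L. Greenblatt, ``Lyapunov exponent for products of random Ising transfer matrices: the balanced disorder case,'' arXiv:2105.00018, 2021.

\bibitem{Herman} M.~R. Herman, ``Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2,'' \emph{Comment. Math. Helv.}, vol.~58, pp.~453--502, 1983.

\bibitem{FK} H.~Furstenberg and H.~Kesten, ``Products of random matrices,'' \emph{Ann. Math. Statist.}, vol.~31, pp.~457--469, 1960.

\bibitem{Seneta} E.~Seneta, \emph{Non-negative Matrices and Markov Chains}. Springer, 2006.

\bibitem{Hopf} E.~Hopf, ``An inequality for positive linear integral operators,'' \emph{J. Math. Mech.}, vol.~12, pp.~683--692, 1963.

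\bibitem{NO} A.~Nedi\'c and A.~Olshevsky, ``Distributed optimization over time-varying directed graphs,'' \emph{IEEE Trans. Automat. Control}, vol.~60, pp.~601--615, 2015.

\end{thebibliography}

\end{document}
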